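\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{recollection}[theorem]{Recollection}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sS}{\mathrm{sSet}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Strat}{\mathrm{Strat}}
\newcommand{\sStrat}{\mathrm{sStrat}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Ho}{\mathrm{Ho}\,}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator*{\colim}{colim}

\title[Homotopy links, one stratum at a time]{Homotopy links, one stratum at a time:\\ a short proof of the Douteau--Waas equivalence}
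\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Douteau and Waas proved that stratified realization and the stratified singular complex identify the homotopy theory of stratified simplicial sets with that of stratified spaces. We give a short and elementary proof, for fixed and for varying posets. We show directly that the simplicial and the topological homotopy links of a stratified simplicial set agree, by an induction on the length of a flag and a retract argument. No subdivision, simplicial approximation, partition of unity or previously known Quillen equivalence is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The homotopy type of a stratified space should record its strata together with the way in which they approach one another. Quinn \cite{Quinn} encoded the latter in homotopy links, the spaces of paths that leave one stratum at once for another. For Quinn's homotopically stratified sets, Miller \cite{Miller} showed that strata and homotopy links detect stratified homotopy equivalences.

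For an arbitrary space over a poset $P$, one needs a homotopy link for each chain $p_0<\dots<p_n$ in $P$. Using these, Douteau built model structures on the categories $\sS_P$ and $\Top_P$ of simplicial sets and spaces stratified over $P$, and on the categories $\sStrat$ and $\Strat$ in which the poset varies \cite{DouSimp,DouTop}. See also the independent work of Henriques \cite{Henriques}. The two sides are related by realization and the singular complex, but in general these functors do not form a Quillen adjunction. They nevertheless identify the homotopy theories. This is the main theorem of Douteau and Waas \cite[Theorem 1.1]{DW}, which we state together with its refinements from \cite[Section 5.1]{DW}.

\begin{theorem}[Douteau--Waas]\label{thm:main}
Let $P$ be any poset. In each of the adjunctions
\begin{align*}
|-|_P\colon \sS_P&\leftrightarrow\Top_P\colon\Sing_P,\\
|-|_{\Strat}\colon \sStrat&\leftrightarrow\Strat\colon\Sing_{\Strat},
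\end{align*}
both functors preserve and reflect weak equivalences, and the unit and counit are weak equivalences at every object. Hence both adjunctions descend to equivalences of homotopy categories, and induce Dwyer--Kan equivalences of simplicial localizations.
\end{theorem}

The proof in \cite{DW} starts from a Quillen equivalence of Douteau \cite{DouKQ}, in which realization is preceded by a stratified subdivision. The subdivision must then be removed from both functors. For the right adjoint, this takes a combinatorial study of a stratified version of Kan's functor $\mathrm{Ex}$. For the left adjoint, it takes a chain of comparisons between links, the hardest of which \cite[Theorem 4.8]{DW} uses partitions of unity on mapping spaces. Only afterwards, by simplicial approximation, do Douteau and Waas compare the simplicial homotopy link $\Hol_\I$ with the topological one $\HH_\I$ \cite[Theorem 6.1]{DW}.

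We go in the opposite direction and prove this last comparison first, from the definitions.

\begin{theorem}[{\cite[Theorems 1.4 and 6.1]{DW}}]\label{thm:links}
Let $K\in\sS_P$, let $\I=[p_0<\dots<p_n]$ be a chain in $P$, and let $|K|_b$ be the fiber of $|K|\to|N(P)|$ over the barycenter $b$ of $|\Delta^\I|$. The natural maps
\[
\HH_\I(|K|_P)\xleftarrow{\ \alpha_K\ }|\Hol_\I(K)|\xrightarrow{\ \beta_K\ }|K|_b
\]
are weak equivalences.
\end{theorem}

The proof has two steps. First, a stratified simplex can be shrunk into any neighborhood of its lowest stratum. In a suitable such neighborhood, it is determined up to homotopy by the face opposite its lowest vertex. Repeating this removes the strata one at a time, and replaces $\HH_\I(|K|_P)$ by a subspace of $|K|$. Second, $\beta_K$ has an explicit natural section up to homotopy. By naturality, it is enough to check that this section is an inverse when $K$ is a product $S\times\Delta^\I$, where this is immediate. Theorem \ref{thm:main} then follows from a computation of $|K|_b$ for horns.

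Several ingredients have precedents. For two strata, the first step is Quinn's description of a homotopy link by a deleted neighborhood \cite{Quinn}. The closest work in the general case is that of Waas \cite{WaasCell}, who identifies the homotopy links of stratified cell complexes with strata of regular neighborhoods, and obtains a second proof of \cite[Theorem 4.8]{DW} along the way. He develops systems of neighborhoods and a version of Quinn's retractions for several strata, whereas we need only one open set and one deformation at each stage. The view of generalized homotopy links as iterated ones appears in \cite[Lemma 5.5.9]{WaasHH}. For two strata, the statement about $\beta_K$ amounts to the comparison of the diagonal and codiagonal of a bisimplicial set (see Remark \ref{rem:codiagonal}). From \cite[Section 4]{DW} we borrow the fiber $|K|_b$, the rescaling of barycentric coordinates, the affine map $\lambda$ of Section \ref{sec:top}, and the idea of testing horns on a link that preserves colimits. None of the comparison results just mentioned is used below.

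Section \ref{sec:prelim} recalls the definitions. Sections \ref{sec:top} and \ref{sec:simp} carry out the two steps. Section \ref{sec:main} deduces Theorem \ref{thm:main} and recovers two further results of \cite{DW}.

\section{Preliminaries}\label{sec:prelim}

We follow the conventions of \cite{DouSimp,DouTop,DW}, with lighter notation for homotopy links.

\subsection{Stratified spaces and stratified simplicial sets}

\begin{definition}
A poset $P$ is given the topology whose closed sets are the downsets. We write $\Top_P$ for the category of spaces over $P$, and call its morphisms \textbf{stratum preserving}. The fiber of $X$ over $p$ is the \textbf{stratum} $X^p$. We write $\sS_P$ for the category of simplicial sets over the nerve $N(P)$. Letting $P$ vary, with commutative squares as morphisms, gives the categories $\Strat$ and $\sStrat$.

A \textbf{flag} $\J=[q_0\le\dots\le q_m]$ is a simplex $\Delta^m\to N(P)$. As an object of $\sS_P$ it is denoted by $\Delta^\J$. It is \textbf{regular} if its entries are distinct. We put $\J_p=\{i\mid q_i=p\}$, and write $\Delta^{\J_p}$ for the possibly empty face spanned by these vertices.
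\end{definition}

\begin{recollection}\label{rec:real}
For $K\in\sS_P$ and $x\in|K|$, let $\xi_p(x)$ be the barycentric coordinate at $p$ of the image of $x$ in $|N(P)|$. On $|\Delta^\J|$ we have $\xi_p(x)=\sum_{i\in\J_p}x_i$. The elements $p$ with $\xi_p(x)>0$ form a finite chain, and sending $x$ to its maximum defines the stratified space $|K|_P$. Observe that the strata of $|\Delta^\J|_P$ are convex.

The functor $|-|_P$ has a right adjoint $\Sing_P$. The simplices of $\Sing_P(X)$ over $\J$ are the stratum preserving maps $|\Delta^\J|_P\to X$. These adjunctions assemble into $|-|_{\Strat}\dashv\Sing_{\Strat}$. The global functors leave posets and maps of posets unchanged, and the global unit and counit at an object over $P$ are those of $|-|_P\dashv\Sing_P$.
\end{recollection}

\begin{remark}
In \cite{DW}, spaces are $\Delta$-generated. Our proof works equally with this convention and with all spaces. Auxiliary subspaces, products and mapping spaces always carry the ordinary subspace, product and compact-open topologies. Passing to the associated $\Delta$-generated topologies does not change their singular complexes. All our mapping spaces have a simplex as their source, so continuity of maps into them can be checked with the exponential law.
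\end{remark}

\subsection{Homotopy links and weak equivalences}

\begin{definition}
Let $\I$ be a regular flag. The \textbf{homotopy link} $\HH_\I(X)$ of a space $X$ over $P$ is the space of stratum preserving maps $|\Delta^\I|_P\to X$. The \textbf{simplicial homotopy link} $\Hol_\I\colon\sS_P\to\sS$ is the right adjoint of $S\mapsto S\times\Delta^\I$, so that
\[
\Hol_\I(K)_m=\sS_P(\Delta^m\times\Delta^\I,K).
\]
The counit realizes to a map $|\Hol_\I(K)|\times|\Delta^\I|\to|K|$ over $|N(P)|$, and we denote its adjoint by
\[
\alpha_K\colon|\Hol_\I(K)|\to\HH_\I(|K|_P).
\]
\end{definition}

By adjunction, there is a natural isomorphism
\begin{equation}\label{eq:sing}
\Hol_\I(\Sing_P X)\cong\Sing\,\HH_\I(X).
\end{equation}

\begin{recollection}[\cite{DouSimp,DouTop}]\label{rec:we}
A map $f$ in $\Top_P$ is a weak equivalence if $\HH_\I(f)$ is one for every regular flag $\I$.

A horn inclusion $\Lambda^\J_k\subset\Delta^\J$ is \textbf{admissible} if $q_k=q_{k-1}$ or $q_k=q_{k+1}$. In the model structure on $\sS_P$, the cofibrations are the monomorphisms, and the admissible horn inclusions generate the trivial cofibrations. The small object argument therefore gives a functorial fibrant replacement
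\[
K=K^{(0)}\subset K^{(1)}\subset\dots\subset\bigcup_r K^{(r)}=K^{\fib},
\]
in which each step is a pushout of a coproduct of admissible horn inclusions. A map $f$ in $\sS_P$ is a weak equivalence if $\Hol_\I(f^{\fib})$ is one for every regular flag $\I$.

A map in $\Strat$ or $\sStrat$ is a weak equivalence if it covers an isomorphism of posets and, once these are identified, is a weak equivalence over that poset.
\end{recollection}

This description of the weak equivalences is all that the proof of Theorem \ref{thm:main} uses about the model structures.

\subsection{Geometric links}

From now on $\I=[p_0<\dots<p_n]$ is a regular flag, $v_0,\dots,v_n$ are the vertices of $|\Delta^\I|\subset|N(P)|$, and $b$ is its barycenter. For $A\subset|N(P)|$, we write $|K|_A$ for the preimage of $A$ in $|K|$.

\begin{definition}
For $K\in\sS_P$ and $0\le j\le n$, consider the open set
\[
U_j=\{x\in|K|_P\mid \xi_{p_0}(x)>0,\ \dots,\ \xi_{p_j}(x)>0\},
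\]
and let $Z(K)=\{x\in U_n\mid \xi_q(x)=0\text{ for all }q>p_n\}$ be the $p_n$-stratum of $U_n$. We call $|K|_b$ and $Z(K)$ the \textbf{geometric links} of $K$. Evaluation at $b$ gives a natural map
\[
\beta_K\colon|\Hol_\I(K)|\to|K|_b\subset Z(K),\qquad \beta_K(y)=\alpha_K(y)(b).
\]
\end{definition}

Each of $U_j$, $Z(K)$ and $|K|_b$ has the form $|K|_A$ with $A$ locally closed. The next lemma allows us to define maps and homotopies on them simplex by simplex.

\begin{lemma}\label{lem:glue}
If $A\subset|N(P)|$ is locally closed, then $|K|_A=\colim_{\Delta^\J\to K}|\Delta^\J|_A$, and the same holds after taking products with $[0,1]$. In particular, $K\mapsto|K|_A$ preserves colimits.
\end{lemma}

\begin{proof}
The space $|K|$ is the quotient of $\coprod_{\Delta^\J\to K}|\Delta^\J|$ by identifications made over $|N(P)|$. A quotient map remains one when restricted over an open or a closed subset, and $-\times[0,1]$ preserves colimits. Finally, $\sS_P$ is a presheaf category whose representables are the $\Delta^\J$, and the formula exhibits $|-|_A$ as a left Kan extension from them.
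\end{proof}

\section{Removing one stratum at a time}\label{sec:top}

This section reduces the study of $\alpha_K$ to that of $\beta_K$.

\begin{proposition}\label{prop:top}
The map $\alpha_K$ is a weak equivalence if and only if $\beta_K\colon|\Hol_\I(K)|\to Z(K)$ is one.
\end{proposition}

The proof alternates between two lemmas, valid for any regular flag. The first shrinks the space and the second shortens the flag.

\begin{lemma}\label{lem:shrink}
Let $X$ be a space over $P$ and $U\subset X$ an open set containing $X^{p_0}$. Then $\HH_\I(U)\hookrightarrow\HH_\I(X)$ is a weak equivalence.
\end{lemma}

\begin{proof}
For $0<s\le1$, the homothety $\delta_s(t)=(1-s)v_0+st$ of $|\Delta^\I|_P$ preserves strata. Consider a map $F\colon(D^k,S^{k-1})\to(\HH_\I(X),\HH_\I(U))$ with $k\ge0$. Its adjoint $D^k\times|\Delta^\I|\to X$ sends $D^k\times\{v_0\}$ into $U$. By compactness, it sends $D^k\times\delta_\epsilon(|\Delta^\I|)$ into $U$ for some $\epsilon>0$. Precomposing with $\delta_s$, for $s\in[\epsilon,1]$, deforms $F$ through maps of pairs to a map into $\HH_\I(U)$.
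\end{proof}

\begin{lemma}\label{lem:cone}
Suppose that $n\ge1$, and put $\I'=[p_1<\dots<p_n]$. Let $U$ be a space over $P$ with a homotopy $h\colon U\times[0,1]\to U$ such that $h_1=1_U$, $h_s$ preserves strata for $s>0$, and $h_0(U)\subset U^{p_0}$. Then the restriction map $r\colon\HH_\I(U)\to\HH_{\I'}(U)$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Let $c\colon|\Delta^\I|\to|\Delta^{\I'}|$ be the affine retraction sending $v_0$ to $v_1$. It preserves the stratum of every point $t=(t_0,\dots,t_n)$ other than $v_0$. Define $e\colon\HH_{\I'}(U)\to\HH_\I(U)$ by
\[
e(g)(t)=h\big(g(c(t)),\,1-t_0\big).
\]
For $f\in\HH_\I(U)$ and $u\in[0,1]$, put
\begin{align*}
f'_u(t)&=h\big(f((1-u)c(t)+ut),\,1-t_0\big),\\
f''_u(t)&=h\big(f(t),\,1-(1-u)t_0\big).
\end{align*}
All three formulas preserve strata. Indeed, if $t\ne v_0$, the first argument of $h$ lies in the stratum of $t$, because the strata of $|\Delta^\I|_P$ are convex, and the second argument is positive. If $t=v_0$, the first two formulas take their value in $h_0(U)\subset U^{p_0}$. In the third, $f(v_0)$ lies in $U^{p_0}$, which every $h_s$ maps to itself.

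Now $re(g)=g$, while $er(f)=f'_0$, $f'_1=f''_0$ and $f''_1=f$. The formulas are jointly continuous in all variables, so $e$ is a homotopy inverse of $r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:top}]
Put $\I_j=[p_j<\dots<p_n]$ and $U_{-1}=|K|_P$. The open set $U_j$ contains the $p_j$-stratum of $U_{j-1}$. By Lemma \ref{lem:shrink}, the inclusions
\[
i_j\colon\HH_{\I_j}(U_j)\to\HH_{\I_j}(U_{j-1}),\qquad 0\le j\le n,
\]
are weak equivalences.

Next, define $h_s\colon U_j\to U_j$ as follows. In each simplex of $K$, multiply by $s$ the coordinates of the vertices lying over elements $q>p_j$, and then divide all coordinates by their sum. This sum is at least $\xi_{p_j}>0$. The formula commutes with faces and degeneracies, so it defines a homotopy by Lemma \ref{lem:glue}. We have $h_1=1$. For $s>0$, the map $h_s$ does not change which $\xi_q$ are positive, while $h_0$ sends to zero exactly those with $q>p_j$. By Lemma \ref{lem:cone}, the restrictions
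\[
r_j\colon\HH_{\I_j}(U_j)\to\HH_{\I_{j+1}}(U_j),\qquad 0\le j<n,
\]
are homotopy equivalences. The $i_j$ and $r_j$ form a zigzag from $\HH_\I(|K|_P)$ to $\HH_{\I_n}(U_n)=Z(K)$.

It remains to follow $\alpha_K$ along this zigzag. Let $\lambda$ be the affine self-map of $|\Delta^\I|_P$ sending each $v_j$ to the barycenter of $v_0,\dots,v_j$. It preserves strata, and the coordinates $t_0,\dots,t_j$ are positive on $\lambda(|\Delta^{\I_j}|)$. Since each $\alpha_K(y)$ is a map over $|N(P)|$, we obtain maps
\[
\gamma_j\colon|\Hol_\I(K)|\to\HH_{\I_j}(U_j),\qquad
\gamma_j(y)=\alpha_K(y)\circ\lambda\big|_{|\Delta^{\I_j}|}.
\]
They satisfy $r_j\gamma_j=i_{j+1}\gamma_{j+1}$. By two out of three, $i_0\gamma_0$ is a weak equivalence if and only if $\gamma_n$ is one. The straight-line homotopy from $\lambda$ to the identity preserves strata, so $i_0\gamma_0\simeq\alpha_K$. Finally $\lambda(v_n)=b$, so $\gamma_n=\beta_K$.
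\end{proof}

\section{Comparing simplicial homotopy links and geometric links}\label{sec:simp}

\subsection{Evaluation at the barycenter is a homotopy equivalence}

Together with Proposition \ref{prop:top}, the following result proves Theorem \ref{thm:links}.

\begin{proposition}\label{prop:simp}
Let $L$ be either of the functors $Z$ and $|-|_b$. For every $K\in\sS_P$, the map $\beta_K\colon|\Hol_\I(K)|\to L(K)$ is a homotopy equivalence.
\end{proposition}

We first construct the inverse.

\begin{lemma}\label{lem:section}
There is a map $\psi_K\colon L(K)\to|\Hol_\I(K)|$, natural in $K$, such that $\beta_K\psi_K\simeq1$.
\end{lemma}

\begin{proof}
Suppose first that $K=\Delta^\J$. A map $\Delta^m\times\Delta^\I\to\Delta^\J$ over $N(P)$ is the same as a family of order preserving maps $[m]\to\J_p$, for $p\in\I$. No compatibility between them is required, because $\J_p$ precedes $\J_q$ whenever $p<q$. Hence, naturally in $\J$,
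\[
\Hol_\I(\Delta^\J)\cong\prod_{p\in\I}\Delta^{\J_p}
\qquad\text{and}\qquad
|\Hol_\I(\Delta^\J)|\cong\prod_{p\in\I}|\Delta^{\J_p}|.
\]
The functions $\xi_p$, for $p\in\I$, are positive on $L(\Delta^\J)$, so we may put
\[
\psi_{\Delta^\J}(x)=\Big(\big(x_i/\xi_p(x)\big)_{i\in\J_p}\Big)_{p\in\I}.
\]
This too is natural in $\J$. By Lemma \ref{lem:glue}, the maps $|\Hol_\I(\sigma)|\circ\psi_{\Delta^\J}$, for $\sigma\colon\Delta^\J\to K$, glue to a map $\psi_K$ which is natural in $K$.

Each $L(\Delta^\J)$ is a convex, possibly empty, subset of $|\Delta^\J|$. It therefore carries a straight-line homotopy from $\beta_{\Delta^\J}\psi_{\Delta^\J}$ to the identity. Faces and degeneracies act by affine maps that commute with $\beta\psi$, so they commute with these homotopies. By Lemma \ref{lem:glue} again, the homotopies glue.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:simp}]
We must show that $\psi_K\beta_K\simeq1$. Consider first a product $T=S\times\Delta^\I$, with $S$ any simplicial set. Since $\Delta^\I\to N(P)$ is a monomorphism, $\Hol_\I(T)$ is the function complex $S^{\Delta^n}$, and the unit $\eta\colon S\to\Hol_\I(T)$ is the inclusion of the constant maps. A simplicial contraction of $\Delta^n$ to a vertex shows that $|\eta|$ is a homotopy equivalence. The composite
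\[
\beta_T\circ|\eta|\colon|S|\to L(T)=|S|\times L(\Delta^\I),\qquad y\mapsto(y,b),
\]
is one as well, because $L(\Delta^\I)$ is convex. So $\beta_T$ is a homotopy equivalence, and Lemma \ref{lem:section} gives $\psi_T\beta_T\simeq1$.

For general $K$, take $S=\Hol_\I(K)$ and let $\varepsilon\colon T\to K$ be the counit. The triangle identity $\Hol_\I(\varepsilon)\circ\eta=1$ and the naturality of $\psi\beta$ give
\begin{align*}
\psi_K\beta_K&=\psi_K\beta_K\circ|\Hol_\I(\varepsilon)|\circ|\eta|\\
&=|\Hol_\I(\varepsilon)|\circ\psi_T\beta_T\circ|\eta|
\ \simeq\ |\Hol_\I(\varepsilon)|\circ|\eta|=1.\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{rem:codiagonal}
Let $P=\I=[0<1]$. The simplices of $K$ with $k+1$ vertices over $0$ and $l+1$ vertices over $1$, for $k,l\ge0$, form a bisimplicial set. Its realization is $|K|_b$, and its Artin--Mazur codiagonal is $\Hol_\I(K)$. That these have the same homotopy type is a theorem of Cegarra and Remedios \cite{CR}, found independently by Joyal and Tierney and also attributed to Zisman. See Stevenson \cite{Stevenson} for the history and for another elementary proof.
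\end{remark}

\subsection{Simplicial homotopy links characterize weak equivalences}

We can now remove the fibrant replacement from Recollection \ref{rec:we}. This matters because $\Sing_P(X)$ need not be fibrant.

\begin{proposition}\label{prop:detect}
A map $f$ in $\sS_P$ is a weak equivalence if and only if $\Hol_\I(f)$ is one for every regular flag $\I$.
\end{proposition}

The only computation required is the following.

\begin{lemma}\label{lem:horn}
If $\Lambda^\J_k\subset\Delta^\J$ is admissible, then $|\Lambda^\J_k|_b$ is a strong deformation retract of $|\Delta^\J|_b$.
\end{lemma}

\begin{proof}
The horn consists of the points with $x_i=0$ for some $i\neq k$. If some entry of $\I$ does not occur in $\J$, both spaces are empty. If some entry $q_i$ of $\J$ does not occur in $\I$, then by admissibility we may take $i\ne k$. As $x_i$ vanishes on $|\Delta^\J|_b$, the two spaces are then equal.

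In the remaining case, $|\Delta^\J|_b\cong\prod_{p\in\I}|\Delta^{\J_p}|$ is a convex polytope, whose facets are the nonempty subsets of the form $\{x_i=0\}$. By admissibility $\{x_k=0\}$ is a facet, and $|\Lambda^\J_k|_b$ is the union of all the others. Choose a point $z$ in the affine hull of the polytope with $z_k<0$ and $z_i>0$ for $i\ne k$. Pushing radially away from $z$ gives the deformation retraction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:detect}]
It suffices to show that $\Hol_\I(K)\to\Hol_\I(K^{\fib})$ is a weak equivalence for all $K$ and $\I$. By Proposition \ref{prop:simp}, we may consider $|K|_b\to|K^{\fib}|_b$ instead. Inclusions of strong deformation retracts are stable under coproducts and pushouts. By Lemmas \ref{lem:glue} and \ref{lem:horn}, each $|K^{(r)}|_b\subset|K^{(r+1)}|_b$ is therefore such an inclusion. Every compact subset of the CW-complex $|K^{\fib}|$ lies in some $|K^{(r)}|$, and the claim follows.
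\end{proof}

\section{The equivalence of homotopy theories and its consequences}\label{sec:main}

\subsection{The equivalence}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $P$. We have two facts.
\begin{enumerate}
\item[(a)] The functor $\Sing_P$ preserves and reflects weak equivalences. This follows from \eqref{eq:sing} and Proposition \ref{prop:detect}.
\item[(b)] The unit $K\to\Sing_P|K|_P$ is a weak equivalence. Indeed, under \eqref{eq:sing}, its image by $\Hol_\I$ is the map $\Hol_\I(K)\to\Sing\,\HH_\I(|K|_P)$ adjoint to $\alpha_K$. This is a weak equivalence by Theorem \ref{thm:links}, so Proposition \ref{prop:detect} applies.
\end{enumerate}
The rest is formal. By (b), a map $f$ in $\sS_P$ is a weak equivalence if and only if $\Sing_P|f|_P$ is one. By (a), this holds if and only if $|f|_P$ is one. The image under $\Sing_P$ of the counit $|\Sing_PX|_P\to X$ is a left inverse of the unit at $\Sing_PX$. It is thus a weak equivalence by (b), and so is the counit itself by (a).

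The same statements for $|-|_{\Strat}\dashv\Sing_{\Strat}$ follow at once. These functors leave maps of posets unchanged, their unit and counit are the fiberwise ones, and a map covering an isomorphism of posets is a weak equivalence exactly when it is one fiberwise (Recollections \ref{rec:real} and \ref{rec:we}).

In both cases, the functors descend to the localizations at the weak equivalences, where the unit and counit become isomorphisms. This gives the equivalences of homotopy categories. Finally, if two adjoint functors preserve weak equivalences, and their unit and counit are weak equivalences, then they induce Dwyer--Kan equivalences of simplicial localizations \cite[Corollary 3.6]{DK}.
\end{proof}

\subsection{Diagrams of homotopy links}

Let $\Diag_P$ be the category of simplicial presheaves on the poset of regular flags, with objectwise weak equivalences. The functor $D_P\colon\sS_P\to\Diag_P$ given by $D_P(K)(\I)=\Hol_\I(K)$ has a left adjoint $C_P$, which sends the diagram represented by $(\I',[m])$ to $\Delta^m\times\Delta^{\I'}$. We recover \cite[Theorem 1.3]{DW}.

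\begin{corollary}
The conclusions of Theorem \ref{thm:main} hold for $C_P\dashv D_P$, and hence for its composite with $|-|_P\dashv\Sing_P$.
\end{corollary}

\begin{proof}
It is enough to check the analogues of (a) and (b). The first is Proposition \ref{prop:detect}. For the second, compose the realization of the unit with $\beta$ to obtain
\[
|F(\I)|\to|\Hol_\I(C_PF)|\to|C_PF|_b.
\]
Both ends preserve colimits in $F$. If $F$ is represented by $(\I',[m])$, the composite is $|\Delta^m|\cong|\Delta^m|\times\{b\}$ when $\I\subset\I'$, and both ends are empty otherwise. So the composite is a homeomorphism for every $F$, and the unit is a weak equivalence by Proposition \ref{prop:simp}.
\end{proof}

\subsection{Conically stratified spaces}

If $X$ is conically stratified, then $\Sing_P(X)$ is fibrant in $\sS_P$, by \cite[Theorem A.6.4]{Lurie} and \cite[Proposition 4.12]{DouSimp}. The next statement therefore recovers \cite[Theorem 1.2]{DW} over a fixed poset: triangulable conically stratified spaces, with stratified homotopy classes of maps, embed fully faithfully in $\Ho\Top_P$.

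\begin{corollary}
Let $K\in\sS_P$ and $X\in\Top_P$, with $\Sing_P(X)$ fibrant. Then $\Ho\Top_P(|K|_P,X)$ is the set of stratum preserving maps $|K|_P\to X$ modulo stratum preserving homotopy.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, the adjunction identifies $\Ho\Top_P(|K|_P,X)$ with $\Ho\sS_P(K,\Sing_PX)$. The object $K$ is cofibrant. Since $|K\times\Delta^1|_b=|K|_b\times[0,1]$, Propositions \ref{prop:simp} and \ref{prop:detect} show that $K\times\Delta^1$ is a cylinder for it. The set in question thus consists of the maps $K\to\Sing_PX$ modulo homotopies $K\times\Delta^1\to\Sing_PX$. These are adjoint to stratum preserving maps and homotopies.
\end{proof}

\end{document}
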